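\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\C}{\check{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Integral homology of random \v{C}ech complexes]{Limit theorems for the integral homology of random \v{C}ech complexes in the critical regime}
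\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the homology with integer coefficients of the \v{C}ech complex built on a stationary ergodic point process in a window of volume $n$, at a fixed connectivity radius. The free part of this group is described by the known limit theorems for Betti numbers. Its torsion is harder to control, because a single simplex can change the order of the torsion by a factor exponential in the size of the complex. We prove that at every radius, including those at which the complex percolates, the logarithm of this order divided by $n$ converges almost surely and in $L^1$. The limit is $\sum_q\mu_q\log q$, where $\mu_q$ is the limiting density of cyclic summands of prime power order $q$. We extend this to relative homology and to the process indexed by the radius. We also show that the product of the nonzero eigenvalues of the combinatorial Laplacian grows at the rate predicted by the limiting spectral measure. For a Poisson process, in every degree that admits torsion, all prime powers up to a power of $n$ occur, and their multiplicities have jointly Gaussian fluctuations.
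\end{abstract}

\maketitle

\section{Introduction}

Sew a disc onto the edge of a M\"obius band. The center line of the band is now a loop that bounds nothing, although a walker who goes around it twice has traced a boundary. No count of holes does justice to such a loop. With rational coefficients it is invisible, and with coefficients modulo $2$ it looks like any other. Loops of this kind are called torsion. They cannot be avoided in a large cloud of noise in four or more dimensions, and they are the reason why the output of topological data analysis can depend on the chosen field of coefficients.

We recall the algebra that we need. The $k$th integral homology group of a finite simplicial complex has a unique decomposition
\begin{equation}\label{e:decomp}
H_k\cong\Z^{\beta_k}\oplus\bigoplus_q(\Z/q)^{m_q},
\end{equation}
where $q$ runs over the prime powers. The number $\beta_k$ is the rational Betti number, and the finite group $\bigoplus_q(\Z/q)^{m_q}$ is the \emph{torsion}. Its size is measured by the logarithm of its order, $\sum_q m_q\log q$. The integral homology groups determine the Betti numbers over every field. The complexes in this paper are the following.

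\begin{definition}
For a finite set $\cX\subset\R^d$ and $t>0$, the \v{C}ech complex $\C(\cX,t)$ consists of those nonempty $\sigma\subset\cX$ for which the open balls $B(x;t/2)$, $x\in\sigma$, have a common point. We put $\C(\cX,0)=\emptyset$.
\end{definition}

By the nerve lemma, $\C(\cX,t)$ is homotopy equivalent to the union of the balls. For random $\cX$ its behavior is governed by the mean number of points in a ball \cite{kahle}. We work in the \emph{critical}, or thermodynamic, regime, where that number is constant and the Betti numbers are proportional to the number of points. Homology over a fixed field is well understood there. Laws of large numbers and central limit theorems were proved in \cite{ysa}, and were extended to persistent Betti numbers and nonuniform densities in \cite{hst,gtt,kp}; see \cite{tada} for a recent general framework. Owada and Thomas \cite{ot} treated the Betti number as a process in $t$. For small $t$ they described its limit by a series over connected components.

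Much less is known over the integers. Among the open problems in their survey \cite{bk}, Bobrowski and Kahle ask what can be said about the limiting distribution of the torsion group. The closest result that we know is due to Auffinger, Lerario and Lundberg \cite{all}, who found the limiting frequencies of the homotopy types of connected components. This gives no information on the torsion inside a giant component.

The objective of this paper is a limit theory for the whole group \eqref{e:decomp}, valid at all radii. In a window of volume $n$, our main result is that
\begin{equation}\label{e:intro}
\sum_q\Big|\frac{m_q}{n}-\mu_q\Big|\log q\to0\quad\text{almost surely},
\end{equation}
for constants $\mu_q$ with $\sum_q\mu_q\log q<\infty$. In particular, the order of the torsion has an exponential growth rate.

The convergence of each single $m_q/n$ is within reach of the methods used for Betti numbers. The difficulty in \eqref{e:intro} is the weight $\log q$, since one summand of order $e^{cn}$ is invisible to every fixed modulus. Such summands are easy to build. Join loops $x_0,\dots,x_m$ by mapping cylinders so that $x_i=2x_{i-1}$ in homology. The resulting chain has no torsion, but a single disc attached to $x_m$ creates $\Z/2^m$. So the add-one cost, on which the work cited above relies, has no local bound. Nor is the concern artificial. Experiments on the Linial--Meshulam process show a short-lived \emph{burst} of enormous torsion near its homological phase transition \cite{klnp}. For towers of finite covers, the existence of a torsion growth rate is a well-known open problem \cite{bv,luck}.

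Our proof uses no estimate on the range of dependence. We write the order of the torsion as a ratio of two lattice covolumes. When a simplex is added, either covolume can fall by an arbitrarily large factor, but neither can rise by more than a constant factor. This yields two monotone superadditive functionals. Their increments bound the amounts of torsion destroyed and created when small windows are glued together, and the superadditive ergodic theorem forces both amounts to be negligible. The relation between torsion and covolumes is classical \cite{bv}, as is the bound on torsion by the lengths of the columns of a boundary matrix \cite{kalai,soule}. Subadditivity was applied to determinants by Li and Thom \cite{lt}.

Three things are not proved here. We treat stationary point processes and uniform samples, but not nonuniform densities. Our central limit theorem for the multiplicities $m_q$ holds at all radii, but the one for the order of the torsion holds only below the percolation threshold. Finally, we confine bursts to the immediate vicinity of a countable set of radii, but we do not show that this set is empty.

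The paper is organized as follows. Section \ref{s:setup} fixes notation. Section \ref{s:strong} states the strong laws, Section \ref{s:det} treats determinants, and Section \ref{s:poisson} is devoted to Poisson point clouds. All proofs are in Section \ref{s:proofs}.

\section{Setup}\label{s:setup}

Let $\cP$ be a simple, stationary and ergodic point process on $\R^d$, $d\ge2$. We assume that the number of its points in the unit cube has finite moments of all orders. We write $|\cdot|$ for Lebesgue measure, cardinality or Euclidean norm, according to context. Fix a bounded open set $D\subset(0,\infty)^d$ with $|D|=1$ and $|\partial D|=0$, and put
\[
\Lambda_n:=n^{1/d}D,\qquad K_n(t):=\C(\cP\cap\Lambda_n,t).
\]
If $\cP$ is a Poisson process of unit intensity, this is the critical regime of \cite{ot} with the uniform density on $D$, after a change of scale.

For $k\ge0$ and $0\le s\le t$, let $T_{k,n}(s,t)$ be the torsion subgroup of $H_k(K_n(t),K_n(s);\Z)$. Let $m_{k,q,n}(s,t)$ be the multiplicity of $\Z/q$ in its decomposition. The case $s=0$ is ordinary homology, and there we omit $s$ from the notation. Throughout, $p$ denotes a prime and $q$ a prime power. For a field $\F$, the persistent Betti number $\beta_{k,n}^{\F}(s,t)$ is the rank of the map $H_k(K_n(s);\F)\to H_k(K_n(t);\F)$.

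A \emph{lattice} is a discrete subgroup $L$ of a Euclidean space, not necessarily of full rank. Its covolume $\covol(L)$ is the volume of a fundamental domain in the real span of $L$, with $\covol(\{0\})=1$. Chains and cochains carry the inner product for which the simplices are orthonormal.

\section{Strong laws}\label{s:strong}

The result closest to this section is the strong law for persistent Betti numbers of stationary ergodic processes in \cite{hst}. It concerns one field at a time. The next theorem controls all primes and all their powers together.

\begin{theorem}\label{T:main}
Let $k\ge0$ and $0\le s\le t$. There are constants $\mu_{k,q}(s,t)\ge0$, not depending on $D$, such that
\[
\tau_k(s,t):=\sum_q\mu_{k,q}(s,t)\log q<\infty
\]
and, as $n\to\infty$,
\beg\relax
\end{theorem}
\end{document}
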